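\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}

\title{On the order and expansion of graphs with positive or nonnegative Lin--Lu--Yau curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamlath, Liu, Lu and Yuan conjectured that a connected graph $G$ with maximum degree $\Delta$ and positive Lin--Lu--Yau curvature has at most $C^{\Delta}$ vertices. We prove that
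\[
|V(G)|\le (7k)^{4\Delta}
\]
if the degrees of adjacent vertices differ by at most $k$, where $k\ge1$. This gives the conjecture for every fixed $k$. We also prove it for all graphs with no $K_{2,3}$ subgraph, and for regular graphs we obtain $C=\sqrt8$, whereas $C\ge\sqrt5$ is necessary.

Two further results need no condition on adjacent degrees. For $1/\Delta\ll\kappa_0\ll1$, the largest order of a connected graph with maximum degree at most $\Delta$ and curvature at least $\kappa_0$ is $(\kappa_0\Delta)^{(1+o(1))/\kappa_0}$. Expanders on $n$ vertices with nonnegative curvature have maximum degree $\Omega(\log n)$, which is optimal, and this remains true if $n^{1-\eps}$ edges are allowed to have negative curvature.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ricci curvature controls the volume of a manifold as well as its diameter. By Bishop's theorem~\cite{Bishop}, a complete manifold whose Ricci curvature is at least that of a round sphere of the same dimension has volume at most that of the sphere. For graphs, the number of vertices replaces the volume, and the maximum degree is the natural substitute for the dimension.

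We work with the curvature $\kappa(x,y)$ that Lin, Lu and Yau~\cite{LLY} derived from Ollivier's coarse Ricci curvature~\cite{Ollivier}; the definition is recalled in Section~\ref{sec:curv}. A graph is \emph{positively curved} if all its edges have positive curvature. Lin, Lu and Yau showed that a connected graph with maximum degree $\Delta$ and curvature at least $\kappa_0>0$ has diameter at most $2/\kappa_0$, and deduced a bound of roughly $\Delta^{2/\kappa_0}$ on its order. Lu and Wang~\cite{LuWang} observed that for $\Delta\ge2$ a positive curvature is at least $1/(\Delta(\Delta-1))$. Thus the order of a connected positively curved graph is bounded in terms of $\Delta$ alone.

This fact underlies a series of finiteness theorems, in which one bounds the maximum degree under a suitable minimum degree condition. Such theorems are known for planar graphs~\cite{LuWang}, for graphs with no $K_{2,t}$ minor~\cite{BLS}, no $K_t$ minor~\cite{Song} or no $K_{s,t}$ minor~\cite{ES}, and for graphs with no topological $K_t$ minor~\cite{LuTop} or no cycle of a given even length~\cite{LuCycles}. For graphs with no $K_t$ minor, Song~\cite{Song} bounded the order by a polynomial in $t$ and $\Delta$. For general graphs with $\Delta\ge3$, the bound recorded in~\cite{Song} is $\Delta^{2\Delta(\Delta-1)}$. The true dependence is expected to be much smaller.

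\begin{conj}[Gamlath, Liu, Lu and Yuan~{\cite[Conjecture~2]{GLLY}}]\label{conj:GLLY}
There is a constant $C$ such that every connected positively curved graph with maximum degree $\Delta$ has at most $C^\Delta$ vertices.
\end{conj}

The same authors proposed the value $C=\sqrt5$. They proved that a connected $\{C_3,C_5\}$-free graph with curvature at least $\kappa_0>0$ has at most $2^{2/\kappa_0}$ vertices, and conjectured that it suffices to exclude $C_3$.

The closest earlier results concern nonnegative curvature. Salez~\cite{Salez} proved that sparse expanders cannot be nonnegatively curved, and asked for a quantitative relation between order, degree and expansion. M\"unch and Salez~\cite{MS} showed that nonnegatively curved expanders on $n$ vertices have maximum degree $\Omega(\log n/\log\log n)$, while the abelian Cayley graphs of Alon and Roichman~\cite{AR} show that degree $O(\log n)$ is enough. Very recently, nonnegatively curved graphs of bounded degree were shown to have polynomial growth by Bai, Cheng and Hua~\cite{BCH} and by Ding, Liu and Zhou~\cite{DLZ}. The transitive case is due to Brena, Hutchcroft and M\"unch~\cite{BHM}, who also announced a proof of the general case.

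\begin{thm}[Ding, Liu and Zhou~\cite{DLZ}; see also~\cite{BCH}]\label{thm:DLZ}
In a graph with maximum degree $\Delta\ge2$ and nonnegative curvature, a ball of integer radius $R$ has at most $\binom{R+2\Delta-2}{2\Delta-2}$ vertices.
\end{thm}

Taking $R=2\Delta(\Delta-1)$ bounds the order of a connected positively curved graph by $(e(\Delta+1))^{2\Delta}$. For regular graphs one may take $R=2\Delta$, which gives $16^\Delta$. However, this combination of a diameter bound and a growth bound is exponential in $\Delta$ only when the curvature is $\Omega(1/\Delta)$. Part~(iii) of the next proposition shows that this can fail as soon as adjacent degrees differ by one.

\subsection*{Main results}

We begin with the examples against which our bounds should be compared. Here $H^m$ is the $m$th Cartesian power of $H$, the graph $P_3$ is the path on three vertices, and $0=\mu_1(G)\le\mu_2(G)\le\dots\le\mu_n(G)\le2$ are the eigenvalues of the normalized Laplacian of a graph $G$ on $n$ vertices.

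\begin{prop}\label{prop:examples}
Let $m\ge1$ and $q\ge2$ be integers.
\begin{enumerate}[(i)]
\item $C_5^m$ is positively curved, is regular of degree $\Delta=2m$, and has $(\sqrt5)^{\Delta}$ vertices.
\item $K_q^m$ is regular of degree $m(q-1)$, and all its edges have curvature $q/(m(q-1))$.
\item $P_3^m$ has maximum degree $2m$. The ends of each edge have degrees $d$ and $d+1$ for some $d\ge m$, and the curvature of that edge is $2/(d(d+1))$.
\item If $q$ is prime and $m\ge6$, then there is a connected $\Delta$-regular graph $G$ on $n=q^m$ vertices with $8m\le\Delta\le16m$, nonnegative curvature, and $\mu_2(G)\ge 1/(2q^2)\ge\frac12n^{-32/\Delta}$.
\end{enumerate}
\end{prop}

Define the \emph{jump} of an edge $xy$ to be $\min\{|d(x)-d(y)|,\,d(x),\,d(y)\}$. Our first result proves Conjecture~\ref{conj:GLLY} for graphs with bounded jumps. The degrees may take many different values, and the curvature may be of order $\Delta^{-2}$ on every edge.

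\begin{thm}\label{thm:main}
Let $G$ be a connected positively curved graph with maximum degree $\Delta$.
\begin{enumerate}[(i)]
\item If $k\ge1$ is an integer and every edge of $G$ has jump at most $k$, then $|V(G)|\le(7k)^{4\Delta}$.
\item If $G$ is regular, then $|V(G)|\le(\sqrt8)^{\Delta}$.
\end{enumerate}
\end{thm}

By Proposition~\ref{prop:examples}(i), the base $\sqrt8$ cannot be lowered below $\sqrt5$. Bounded jumps are automatic in the following class, which contains the hypercubes and the powers of $C_5$ and $P_3$.

\begin{cor}\label{cor:K23}
Conjecture~\ref{conj:GLLY} holds for all graphs with no $K_{2,3}$ subgraph.
\end{cor}

We do not prove Conjecture~\ref{conj:GLLY} for graphs with unbounded jumps; that case is discussed in Section~\ref{sec:remarks}. Our other results hold for arbitrary degrees. The next one concerns the original problem of Lin, Lu and Yau.

\begin{thm}\label{thm:bishop}
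Let $G$ be a connected graph with maximum degree $\Delta$, minimum degree $\delta$, and curvature at least $\kappa_0>0$ on every edge. Then
\[
|V(G)|\le\frac{\Delta}{\delta}\,(5\kappa_0\Delta+3)^{1/\kappa_0}.
\]
If $G$ is triangle-free, then $|V(G)|=O(2.06^{2/\kappa_0})$, with an absolute implied constant.
\end{thm}

The second statement comes close to the bound $2^{2/\kappa_0}$ conjectured in~\cite{GLLY}. The exponent in the first is optimal. To make this precise, let $N(\Delta,\kappa_0)$ be the largest order of a connected graph with maximum degree at most $\Delta$ and curvature at least $\kappa_0$.

\begin{cor}\label{cor:bishop}
If $1/\Delta\le\kappa_0\le1$, then
\[
\max\{2,\kappa_0\Delta\}^{\lfloor1/\kappa_0\rfloor}\le N(\Delta,\kappa_0)\le\Delta\,(8\kappa_0\Delta)^{1/\kappa_0}.
\]
In particular, $\log N(\Delta,\kappa_0)=(1+o(1))\,\kappa_0^{-1}\log(\kappa_0\Delta)$ as $\kappa_0\to0$ and $\kappa_0\Delta\to\infty$.
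\end{cor}

In this range, Theorem~\ref{thm:DLZ} and the diameter bound give an exponent twice as large. Our last result relates order, degree, spectrum and the number of negatively curved edges in an arbitrary finite graph.

\begin{thm}\label{thm:spectral}
Let $G$ be a connected graph with $n$ vertices and maximum degree $\Delta$, in which exactly $\nu$ edges have negative curvature. Then, for $2\le j\le n$,
\[
\mu_j(G)\le32\Bigl(\frac{j+\nu}{n}\Bigr)^{1/(3\Delta)}.
\]
\end{thm}

For fixed $\eps,\mu>0$, it follows that a graph with $\mu_2(G)\ge\mu$ and $\nu\le n^{1-\eps}$ has $\Delta=\Omega(\log n)$. This removes the factor $\log\log n$ from the bound of~\cite{MS} for graphs. Proposition~\ref{prop:examples}(iv) shows that the order $\log n$ is optimal, and that the exponent $1/(3\Delta)$ is correct up to a constant factor. For abelian Cayley graphs, a bound of this shape on $\mu_2$ is due to Friedman, Murty and Tillich~\cite{FMT}. The case $\nu=0$ of Theorem~\ref{thm:spectral} can also be derived, up to constants, from Theorem~\ref{thm:DLZ}.

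\subsection*{Outline of the proof}

All three theorems start from an inequality of Bai, Cheng and Hua~\cite{BCH} for an ordered breadth-first search tree (Lemma~\ref{lem:BCH}). We walk down this tree by examining the children of the current vertex in order, and accepting or rejecting each one. Every stage of the walk has a \emph{level} in $[-1,1]$. A rejection lowers the level by at least $1/\Delta$, and an acceptance lowers it by at least the curvature of the edge used. We make the decisions at random and bound from below the probability of stopping at a given vertex.

For Theorem~\ref{thm:main}(i), the difficulty is that an acceptance may lower the level by only $\Delta^{-2}$, so that there are too many ways to place the rejections among the acceptances. We show that across an edge of jump at most $k$ such a small decrease can occur only near a fraction with denominator at most $k$. We therefore reject with a probability essentially equal to the distance from the level to these fractions. The acceptances then have total probability $2^{-O(\Delta)}$, however many there are. The rejections occur at levels that are $1/\Delta$ apart, so few of them can be very unlikely.

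For Theorem~\ref{thm:bishop} we reject with a constant probability and average over the stationary distribution. This averaging plays the role of the choice of a median in~\cite{BCH,DLZ}. For Theorem~\ref{thm:spectral} we start the search from all negatively curved edges at once, and place test functions on disjoint balls that avoid them.\medskip

Section~\ref{sec:prelim} contains the definitions, the examples and the search procedure. Theorems~\ref{thm:main}, \ref{thm:bishop} and~\ref{thm:spectral} are proved in Sections~\ref{sec:main}, \ref{sec:bishop} and~\ref{sec:spectral}, and Section~\ref{sec:remarks} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, have bounded degree, and have at least two vertices. We write $N(v)$ for the neighborhood of $v$, and set $N[v]:=N(v)\cup\{v\}$ and $d(v):=|N(v)|$. The graph distance is denoted by $\dist$. Logarithms are natural.

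\subsection{Lin--Lu--Yau curvature}\label{sec:curv}

For $0\le\alpha<1$, let $m_x^\alpha$ give mass $\alpha$ to $x$ and mass $(1-\alpha)/d(x)$ to each vertex of $N(x)$. With $W$ denoting the transportation distance for the cost $\dist$, the curvature of an edge $xy$ is
\[
\kappa(x,y):=\lim_{\alpha\to1}\frac{1-W(m_x^\alpha,m_y^\alpha)}{1-\alpha}.
\]
We use it through the following formula. For $f\colon V(G)\to\mathbb R$, let
\[
Lf(v):=\frac1{d(v)}\sum_{u\in N(v)}\bigl(f(u)-f(v)\bigr).
\]
The function $f$ is \emph{$1$-Lipschitz} if its values at adjacent vertices differ by at most $1$.

\begin{thm}[M\"unch and Wojciechowski~\cite{MW}]\label{thm:MW}
The curvature of an edge $xy$ is the infimum of $Lf(x)-Lf(y)$ over all $1$-Lipschitz functions $f$ with $f(y)-f(x)=1$.
\end{thm}

\begin{thm}[Lin, Lu and Yau~\cite{LLY}; Lu and Wang~\cite{LuWang}]\label{thm:finite}
A connected graph $G$ with curvature at least $\kappa_0>0$ on every edge has $\diam(G)\le2/\kappa_0$. If $G$ is positively curved and has maximum degree $\Delta\ge2$, then one may take $\kappa_0=1/(\Delta(\Delta-1))$.
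\end{thm}

Hence the graphs in Theorems~\ref{thm:main} and~\ref{thm:bishop} are finite, and from now on we consider only finite graphs.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
By~\cite{LLY}, the edges of $C_5$ and $K_q$ have curvature $1/2$ and $q/(q-1)$, respectively, and taking the $m$th Cartesian power of a regular graph divides the curvature by $m$. This gives (i) and (ii).

For (iii), the degree of a vertex is $m$ plus the number of its coordinates that equal the center of $P_3$. Let $xy$ be an edge in the $i$th coordinate, where $y_i$ is the center, and let $d:=d(x)$. Then $d(y)=d+1$. Let $f$ be $1$-Lipschitz with $f(x)=0$ and $f(y)=1$, and let $A$ be the sum of $f$ over $N(x)\setminus\{y\}$, so that $A\ge-(d-1)$. The vertices of $N(x)\setminus\{y\}$ are matched by edges to the $d-1$ neighbors of $y$ in the coordinates other than $i$. The two remaining neighbors of $y$ contribute at most $-1+1=0$ to $d(y)Lf(y)$. Hence
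\[
Lf(x)-Lf(y)\ge\frac{A+1}{d}-\frac{A}{d+1}=\frac{A+d+1}{d(d+1)}\ge\frac2{d(d+1)}.
\]
Equality holds for $f(v):=\dist(x_i,v_i)-\sum_{\ell\ne i}\dist(x_\ell,v_\ell)$.

Part (iv) is a standard random construction in the spirit of~\cite{AR}. Let $T$ be a uniformly random subset of $\mathbb F_q^m\setminus\{0\}$ of size $8m$; note that $q^m-1\ge8m$. A given linear hyperplane contains at least $7m$ elements of $T$ with probability at most $\binom{8m}{m}q^{-7m}\le(8e)^mq^{-7m}$. There are fewer than $q^m$ such hyperplanes and $8e<q^6$. So we can choose $T$ with at least $m$ elements outside each of them. Let $G$ be the Cayley graph of $\mathbb F_q^m$ with generating set $S:=T\cup(-T)$, and let $\Delta:=|S|$. The eigenvalue belonging to the character indexed by $a\ne0$ is
\[
\frac1\Delta\sum_{s\in S}\Bigl(1-\cos\frac{2\pi\langle a,s\rangle}{q}\Bigr)\ge\frac1{16}\Bigl(1-\cos\frac{2\pi}q\Bigr)\ge\frac1{2q^2},
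\]
and $q^2\le n^{32/\Delta}$. Finally, for $xy$ and $f$ as in Theorem~\ref{thm:MW},
\[
Lf(x)-Lf(y)=\frac1\Delta\sum_{s\in S}\bigl(1-f(y+s)+f(x+s)\bigr)\ge0.\qedhere
\]
\end{proof}

\subsection{Breadth-first search}\label{sec:bfs}

Let $G$ be connected with maximum degree $\Delta$, and let $X\subseteq V(G)$ be nonempty. List the vertices of $X$ in any order. Then process the listed vertices one at a time, from first to last. When $x$ is processed, append its unlisted neighbors to the list; these are the \emph{children} of $x$, and $x$ is their \emph{parent}. Let $\prec$ be the resulting order on $V(G)$, and let $p(v)$ be the parent of $v\notin X$. Then $X$ is an initial segment of the order, and the path obtained by repeatedly passing from $v$ to its parent is a shortest path to $X$. Moreover,
\begin{enumerate}[(B1)]
\item if $v\notin X$ and $u\in N(v)$, then $p(v)\preceq u$;
\item if $u,v\notin X$ and $u\preceq v$, then $p(u)\preceq p(v)$.
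\end{enumerate}
Let $c(v)$ be the number of children of $v$, and let $b(v)$ be the number of neighbors of $v$ that precede $v$. Note that $\sum_vb(v)=|E(G)|$.

A \emph{position} is a pair $(x,i)$ with $x\in V(G)$ and $1\le i\le c(x)+1$. Its \emph{level} is
\[
\lambda(x,i):=\frac{c(x)-i+1-b(x)}{d(x)}\in[-1,1].
\]
For $|X|=1$, the next lemma is~\cite[Proposition~3.3 and Lemma~3.4]{BCH} in different notation; a related recursion appears in~\cite{DLZ}. We give a proof because we need arbitrary sets $X$.

\begin{lem}[Bai, Cheng and Hua~\cite{BCH}]\label{lem:BCH}
If $y$ is the $i$th child of $x$, then $\lambda(x,i)-\lambda(y,1)\ge\kappa(x,y)$.
\end{lem}

\begin{proof}
Every vertex $v$ with $y\preceq v$ lies outside $X$, so we may define
\[
f(v):=\begin{cases}
-1&\text{if }v\prec x,\\
0&\text{if }x\preceq v\prec y,\\
1&\text{if }y\preceq v\text{ and }p(v)\prec y,\\
2&\text{if }y\preceq v\text{ and }y\preceq p(v).
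\end{cases}
\]
Let $uv$ be an edge. If $f(v)\ge1$, then $x=p(y)\preceq p(v)\preceq u$ by (B2) and (B1), so $f(u)\ge0$. If $f(v)=2$, then $y\preceq p(v)\preceq u$, so $f(u)\ge1$. Thus $f$ is $1$-Lipschitz. Also $f(x)=0$ and $f(y)=1$.

A neighbor $v$ of $x$ with $y\preceq v$ satisfies $x\preceq p(v)\preceq x$. These neighbors are therefore exactly the last $c(x)-i+1$ children of $x$, and they have value $1$. Hence $Lf(x)=\lambda(x,i)$. The neighbors of $y$ that precede $y$ have value $0$, its children have value $2$, and by (B1) its other neighbors have value $1$. Hence $Lf(y)=\lambda(y,1)$, and Theorem~\ref{thm:MW} applies.
\end{proof}

A \emph{run} is a sequence of positions that starts at $(x,1)$ for some $x\in X$ and continues by the following rule. At a position $(x,i)$ with $i\le c(x)$, the run either \emph{accepts} and moves to $(y,1)$, where $y$ is the $i$th child of $x$, or \emph{rejects} and moves to $(x,i+1)$. On reaching $(x,c(x)+1)$, the run \emph{ends at} $x$.

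Exactly one run ends at each vertex $v$, and we call it the \emph{run of $v$}. Let $r(v)$ and $s(v)$ be its numbers of acceptances and rejections. Then $r(v)=\dist(X,v)$, and the last level of the run is $-b(v)/d(v)$. By the definition of the level and by Lemma~\ref{lem:BCH},
\begin{enumerate}[(R1)]
\item a rejection at $(x,i)$ lowers the level by $1/d(x)\ge1/\Delta$;
\item an acceptance along the edge $xy$ lowers the level by at least $\kappa(x,y)$.
\end{enumerate}

We count vertices with the following form of Kraft's identity for prefix codes; see~\cite{CT}.

\begin{lem}\label{lem:kraft}
Assign a number $q\in(0,1)$, which may depend on the position, to every position $(x,i)$ with $i\le c(x)$. Give a rejection at that position the weight $q$ and an acceptance the weight $1-q$. Let $P(v)$ be the product of the weights of the steps in the run of $v$. Then $\sum_{v\in V(G)}P(v)=|X|$.
\end{lem}

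\begin{proof}
Fix $x\in X$. Start at $(x,1)$ and reject at each position with the assigned probability. This random run ends after finitely many steps. If the run of $v$ starts at $(x,1)$, then $P(v)$ is the probability of ending at $v$. So these values of $P$ sum to $1$. Now sum over $x\in X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For an integer $k\ge1$, let $F$ be the set of fractions $a/j\in[-1,1]$ with $a\in\mathbb Z$ and $1\le j\le k$. Then $-1,0,1\in F$ and
\[
|F|\le3+\sum_{j=2}^k2(j-1)=k^2-k+3.
\]
For $\lambda\in[-1,1]$, let $\eta(\lambda)$ be the distance from $\lambda$ to $F$, so that $\eta(\lambda)\le1/2$. The hypothesis on jumps enters only through the following lemma.

\begin{lem}\label{lem:farey}
Let $d,d'\le\Delta$ be positive integers with $\min\{|d-d'|,d,d'\}\le k$. Let $\lambda=a/d$ and $\lambda'=a'/d'$, where $a,a'\in\mathbb Z$ and $-1\le\lambda'<\lambda\le1$. Then
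\[
\lambda-\lambda'\ge\frac1\Delta\max\Bigl\{\eta(\lambda),\frac1\Delta\Bigr\}.
\]
\end{lem}

\begin{proof}
We have $\lambda-\lambda'\ge1/(dd')\ge1/\Delta^2$, so it suffices to show that $\lambda-\lambda'\ge\eta(\lambda)/\Delta$. If $d\le k$, then $\eta(\lambda)=0$. If $d'\le k$, then $\lambda'\in F$ and $\lambda-\lambda'\ge\eta(\lambda)$. If $d=d'$, then $\lambda-\lambda'\ge1/\Delta$. In the remaining case, $j:=d'-d$ satisfies $1\le|j|\le k$, and
\[
d'(\lambda-\lambda')=j\lambda+a-a'=|j|\cdot\Bigl|\lambda-\frac{a'-a}{j}\Bigr|.
\]
An integer multiple of $1/j$ closest to $\lambda$ lies in $[-1,1]$, and hence in $F$. So the right-hand side is at least $\eta(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both statements hold for $K_2$, so assume $\Delta\ge2$. Carry out the search of Section~\ref{sec:bfs} with $X$ a single vertex. Since $G$ is positively curved, (R1) and (R2) show that the level strictly decreases along every run. Its total decrease is at most $2$.

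We first prove (i). Apply Lemma~\ref{lem:kraft}, assigning to a position of level $\lambda$ the number
\[
q(\lambda):=\max\{\eta(\lambda),1/\Delta\}\in(0,1/2].
\]
Fix a vertex $v$. We estimate the two kinds of factors of $P(v)$ separately.

\begin{claim}\label{cl:accept}
The product of the weights of the acceptances in the run of $v$ is at least $4^{-2\Delta}$.
\end{claim}

\begin{proof}
An acceptance along an edge $xy$ leads from a level $\lambda$ that is a multiple of $1/d(x)$ to a smaller level that is a multiple of $1/d(y)$. By Lemma~\ref{lem:farey}, it lowers the level by at least $q(\lambda)/\Delta$. Hence the sum of $q(\lambda)$ over all acceptances is at most $2\Delta$. The claim follows, because $1-q\ge4^{-q}$ for $0\le q\le1/2$ by the convexity of $4^{-q}$.
\end{proof}

\begin{claim}\label{cl:reject}
The product of the weights of the rejections in the run of $v$ is at least $(4ek^2)^{-2\Delta}$.
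\end{claim}

\begin{proof}
Let $\Lambda$ be the set of levels at which the run rejects. By (R1), any two elements of $\Lambda$ differ by at least $1/\Delta$, and $|\Lambda|=s(v)\le2\Delta$. Cut $[-1,1]$ at the points of $F$ and at the midpoints between consecutive points of $F$. This gives
\[
h:=2(|F|-1)\le2k^2-2k+4\le4k^2
\]
closed intervals. On each of them, $\eta$ is the distance to the endpoint that lies in $F$. Assign each element of $\Lambda$ to one interval that contains it.

Suppose an interval receives $m\ge0$ elements, and list them as $\lambda_1,\dots,\lambda_m$ in increasing order of $\eta$. Then $\eta(\lambda_\ell)\ge(\ell-1)/\Delta$, so
\[
q(\lambda_\ell)\ge\frac{\max\{\ell-1,1\}}{\Delta}\ge\frac{\ell}{2\Delta}.
\]
Using $z^m/m!\le e^z$ with $z:=2\Delta/h$, we obtain
\[
\prod_{\ell=1}^mq(\lambda_\ell)\ge\frac{m!}{(2\Delta)^m}\ge h^{-m}e^{-2\Delta/h}.
\]
Multiplying over the $h$ intervals gives $\prod_{\lambda\in\Lambda}q(\lambda)\ge h^{-|\Lambda|}e^{-2\Delta}\ge(eh)^{-2\Delta}\ge(4ek^2)^{-2\Delta}$.
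\end{proof}

By Claims~\ref{cl:accept} and~\ref{cl:reject}, and since $16e<49$, every vertex $v$ satisfies
\[
P(v)\ge(16ek^2)^{-2\Delta}\ge(7k)^{-4\Delta}.
\]
As $\sum_vP(v)=1$, this proves (i).\medskip

For (ii), let $G$ be $\Delta$-regular with $n$ vertices. All levels are multiples of $1/\Delta$, so every step of a run lowers the level by at least $1/\Delta$. The run of $v$ starts at level $1$ and ends at level $-b(v)/\Delta$. Hence $r(v)+s(v)\le\Delta+b(v)$. The average of $b(v)$ over all vertices is $\Delta/2$. By Lemma~\ref{lem:kraft} with $q=1/2$ and by convexity,
\[
1=\sum_v2^{-r(v)-s(v)}\ge\sum_v2^{-\Delta-b(v)}\ge n\,2^{-3\Delta/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K23}]
Let $G$ be connected and positively curved, with no $K_{2,3}$ subgraph. We show that every edge has jump at most $6$; then $|V(G)|\le42^{4\Delta}$ by Theorem~\ref{thm:main}(i). Suppose instead that $xy$ is an edge with $d(x)\ge7$ and $g:=d(y)-d(x)\ge7$.

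Let $S:=N(x)\setminus N[y]$, and let $R$ be the set of vertices of $N(y)\setminus N[x]$ with no neighbor in $S$. Any two vertices have at most two common neighbors. So $|N(x)\cap N(y)|\le2$, and each vertex of $S$ has at most one neighbor in $N(y)\setminus\{x\}$. Therefore $|R|\ge|N(y)\setminus N[x]|-|S|=g$. Let $f$ be $0$ on $S\cup\{x\}$, $2$ on $R$, and $1$ elsewhere. Then $f$ is $1$-Lipschitz and $f(y)-f(x)=1$. By Theorem~\ref{thm:MW},
\[
0<\kappa(x,y)\le\frac{1+|N(x)\cap N(y)|}{d(x)}-\frac{|R|-1}{d(y)}\le\frac3{d(x)}-\frac{g-1}{d(x)+g}.
\]
Thus $3g>(g-4)d(x)\ge7(g-4)$, which contradicts $g\ge7$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bishop}}\label{sec:bishop}

\begin{proof}[Proof of Theorem~\ref{thm:bishop}]
Carry out the search with $X=\{o\}$ for some vertex $o$. Let $\pi(v):=d(v)/(2|E(G)|)$, and let $\E$ denote the average with respect to $\pi$. By (R1) and (R2),
\[
\frac{s(v)}{\Delta}+\kappa_0\,r(v)\le1+\frac{b(v)}{d(v)}
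\]
for every $v$. Since $\sum_vb(v)=|E(G)|$, averaging gives
\begin{equation}\label{eq:budget}
\frac{\E s}{\Delta}+\kappa_0\,\E r\le\frac32.
\end{equation}
Next, apply Theorem~\ref{thm:MW} to the function $r=\dist(o,\cdot)$ on each edge of a shortest path from $o$ to $v$. As $Lr(o)=1$, this gives the standard estimate $Lr(v)\le1-\kappa_0\,r(v)$. Since $\E\,Lf=0$ for every function $f$, we get
\begin{equation}\label{eq:mean}
\E r\le1/\kappa_0.
\end{equation}

Apply Lemma~\ref{lem:kraft} with a constant $q\in(0,1)$. By Jensen's inequality, $\E\log(P/\pi)\le\log\sum_vP(v)=0$. Moreover, $1/\pi(v)\ge\delta|V(G)|/\Delta$ for every $v$. Hence
\begin{equation}\label{eq:entropy}
\log\frac{\delta|V(G)|}{\Delta}\le\E\log\frac1\pi\le\E\log\frac1P=\E r\cdot\log\frac1{1-q}+\E s\cdot\log\frac1q.
\end{equation}

Let $K:=\kappa_0\Delta$ and $q:=3K/(3K+2)$. Then $\log(1/q)\le2/(3K)$, and $\E s\le3\Delta/2$ by~\eqref{eq:budget}. Together with~\eqref{eq:mean}, this shows that the right-hand side of~\eqref{eq:entropy} is at most
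\[
\frac1{\kappa_0}\log\Bigl(1+\frac{3K}2\Bigr)+\frac1{\kappa_0}\le\frac1{\kappa_0}\log(5K+3).
\]
This proves the first statement.

Now let $G$ be triangle-free, and let $xy$ be an edge with $d(y)=\Delta$. For $f:=\dist(x,\cdot)$ we have $Lf(x)=1$ and $Lf(y)=1-2/\Delta$. So $\Delta\le2/\kappa_0$ by Theorem~\ref{thm:MW}, as noted in~\cite{GLLY}. Inequality~\eqref{eq:budget} then yields $\E s+2\,\E r\le3/\kappa_0$. Let $\varphi:=(1+\sqrt5)/2$ and take $q:=1/\varphi$ in~\eqref{eq:entropy}, so that $1-q=1/\varphi^2$. We obtain
\[
|V(G)|\le\frac\Delta\delta\,\varphi^{3/\kappa_0}\le\frac2{\kappa_0}\bigl(\varphi^{3/2}\bigr)^{2/\kappa_0}.
\]
The second statement follows because $\varphi^{3/2}<2.059$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bishop}]
The upper bound follows from Theorem~\ref{thm:bishop} and $\kappa_0\Delta\ge1$. For the lower bound, let $m:=\lfloor1/\kappa_0\rfloor$ and $q:=\lfloor\Delta/m\rfloor+1$. Then $1\le m\le\Delta$ and $q\ge\max\{2,\kappa_0\Delta\}$. By Proposition~\ref{prop:examples}(ii), the graph $K_q^m$ has degree at most $\Delta$ and curvature greater than $1/m\ge\kappa_0$. The asymptotic formula follows, since $\log\Delta=\log(\kappa_0\Delta)+\log(1/\kappa_0)$ is $o(\kappa_0^{-1}\log(\kappa_0\Delta))$ in the stated range.
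\end{proof}

\section{Proof of Theorem~\ref{thm:spectral}}\label{sec:spectral}

We need a version of the growth bound of~\cite{BCH,DLZ} for the neighborhood of a set, inside which the curvature is unrestricted.

\begin{lem}\label{lem:growth}
Let $G$ be connected with maximum degree $\Delta$, let $\emptyset\ne X\subseteq V(G)$, and let $\ell\ge0$ and $0<t<1$. Suppose that no vertex $v$ with $1\le\dist(X,v)\le\ell$ is an end of a negatively curved edge. Then
\[
\sum_{v\,:\,\dist(X,v)\le\ell}(1-t)^{\dist(X,v)}\le|X|\,t^{-2\Delta}.
\]
\end{lem}

\begin{proof}
Carry out the search from $X$, and let $\dist(X,v)\le\ell$. Every acceptance in the run of $v$ uses an edge of nonnegative curvature. So $s(v)\le2\Delta$ by (R1) and (R2). With $q=t$ in Lemma~\ref{lem:kraft} we have $P(v)\ge(1-t)^{\dist(X,v)}t^{2\Delta}$, and the result follows.
\end{proof}

The rest of the proof uses test functions supported on disjoint balls, an idea that goes back to Cheng~\cite{Cheng}.

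\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $\beta:=(j+\nu)/n$ and $t:=2\beta^{1/(6\Delta)}$. We must show that $\mu_j(G)\le8t^2$. Since $\mu_j(G)\le2$, we may assume that $t\le1/2$. Let
\[
\rho:=1-t,\qquad M:=t^{-2\Delta},\qquad\theta:=\frac1{4\Delta M},\qquad B:=32\Delta^2M^3,
\]
and let $R\ge0$ be the largest integer with $\rho^R>\theta$. Then
\begin{equation}\label{eq:B}
M\rho^{-(2R+1)}\le2M\theta^{-2}=B=\frac{32\Delta^2}{64^{\Delta}\beta}\le\frac1{2\beta}\le\frac{n}{j+2\nu}.
\end{equation}

Let $Y$ be the set of ends of the negatively curved edges, so that $|Y|\le2\nu$. Call a vertex \emph{remote} if no vertex of $Y$ is within distance $2R+1$ of it. By~\eqref{eq:B} and Lemma~\ref{lem:growth}, applied with $X=Y$ when $Y\neq\emptyset$, at most $2\nu B$ vertices are not remote. Similarly, taking $X=\{o\}$ shows that at most $B$ vertices lie within distance $2R+1$ of any remote vertex $o$. Since $(2\nu+j-1)B<n$, we can greedily choose remote vertices $o_1,\dots,o_j$ at pairwise distances at least $2R+2$.

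Fix $i$, and write $r(v):=\dist(o_i,v)$. Define
\[
f_i(v):=\max\{\rho^{r(v)}-\theta,\,0\}\qquad\text{and}\qquad Q:=\sum_{v\,:\,r(v)\le R}d(v)\rho^{2r(v)}\ge1.
\]
The support of $f_i$ is the ball of radius $R$ around $o_i$. If $f_i$ differs on the ends of an edge $uv$ and $r(u)\le r(v)$, then $r(u)\le R$ and $|f_i(u)-f_i(v)|\le t\rho^{r(u)}$. Hence
\[
\sum_{uv\in E(G)}\bigl(f_i(u)-f_i(v)\bigr)^2\le t^2Q.
\]
On the other hand, Lemma~\ref{lem:growth} gives
\[
\sum_vd(v)f_i(v)^2\ge Q-2\theta\Delta\sum_{v\,:\,r(v)\le R}\rho^{r(v)}\ge Q-2\theta\Delta M=Q-\frac12\ge\frac Q2.
\]
Thus each $f=f_i$ satisfies
\[
\sum_{uv\in E(G)}\bigl(f(u)-f(v)\bigr)^2\le2t^2\sum_vd(v)f(v)^2.
\]
The supports of $f_1,\dots,f_j$ are disjoint, and no edge joins two of them. So these functions span a space of dimension $j$, and the last inequality holds for every $f$ in this space. By the min--max principle, $\mu_j(G)\le2t^2$.
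\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The remaining difficulty in Conjecture~\ref{conj:GLLY} comes from the factor $1/d(v)$ in the Laplacian. Suppose that curvature is instead defined by the formula of Theorem~\ref{thm:MW} for the unnormalized Laplacian $f\mapsto\sum_{u\in N(v)}(f(u)-f(v))$. Then Lemma~\ref{lem:BCH} holds with the integer levels $c(x)-i+1-b(x)$, and positive curvature forces every step to lower the level by at least $1$. Starting from a vertex of minimum degree $\delta$, the proof of Theorem~\ref{thm:main}(ii) gives $|V(G)|\le2^{\delta+\bar d/2}$, where $\bar d$ is the average degree. So for this curvature the conjecture holds for all graphs, with $C=\sqrt8$.

For the Lin--Lu--Yau curvature, a few large jumps do no harm. Let $G$ be connected and positively curved, and let $X\ne\emptyset$ contain the ends of all edges of jump greater than $k$. A search from $X$ never uses these edges, so the proof of Theorem~\ref{thm:main}(i) gives
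\[
|V(G)|\le|X|\,(7k)^{4\Delta}.
\]
Hence, for every fixed $k$, the number of edges of jump greater than $k$ in a sequence of counterexamples must grow faster than any exponential in $\Delta$. Our argument gives no control over such edges, since across them the level can decrease slowly while staying far from all fractions with small denominator.

Finally, Corollary~\ref{cor:bishop} shows that the graphs $K_q^m$ are extremal on the logarithmic scale as $q,m\to\infty$. It would be a close analogue of Bishop's theorem if they were exactly extremal.

\begin{prob}\label{prob:hamming}
Let $q\ge2$ be an integer. Does every connected graph with maximum degree at most $\Delta$ and curvature at least $q/\Delta$ on every edge have at most $q^{\Delta/(q-1)}$ vertices?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AR} N.~Alon and Y.~Roichman, Random Cayley graphs and expanders, \emph{Random Structures Algorithms} 5 (1994), 271--284.

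\bibitem{BCH} S.~Bai, H.~Cheng and B.~Hua, Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth, arXiv:2612.08697.

\bibitem{BLS} S.~Bai, X.~Liu and Z.-X.~Song, Positively Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor, arXiv:2610.05519.

\bibitem{Bishop} R.~L.~Bishop and R.~J.~Crittenden, \emph{Geometry of Manifolds}, Academic Press, 1964.

\bibitem{BHM} C.~Brena, T.~Hutchcroft and F.~M\"unch, Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth, arXiv:2512.03968v2.

\bibitem{Cheng} S.-Y.~Cheng, Eigenvalue comparison theorems and its geometric applications, \emph{Math. Z.} 143 (1975), 289--297.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, second edition, Wiley, 2006.

\bibitem{DLZ} Y.~Ding, S.~Liu and C.~Zhou, A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature, arXiv:2612.15157.

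\bibitem{ES} L.~Esperet and J.~Semaan, Positive Lin--Lu--Yau curvature, planar graphs, and forbidden minors, arXiv:2610.10307.

\bibitem{FMT} J.~Friedman, R.~Murty and J.-P.~Tillich, Spectral estimates for abelian Cayley graphs, \emph{J. Combin. Theory Ser. B} 96 (2006), 111--121.

\bibitem{GLLY} E.~G.~K.~M.~Gamlath, X.~Liu, L.~Lu and X.~Yuan, A tight bound on $\{C_3,C_5\}$-free connected graphs with positive Lin--Lu--Yau Ricci curvature, arXiv:2312.16593.

\bibitem{LLY} Y.~Lin, L.~Lu and S.-T.~Yau, Ricci curvature of graphs, \emph{Tohoku Math. J.} 63 (2011), 605--627.

\bibitem{LuTop} L.~Lu, Topological clique exclusion in positively curved graphs, arXiv:2611.33694.

\bibitem{LuCycles} L.~Lu, Degree bounds for positively curved graphs with forbidden even cycles, arXiv:2612.03256.

\bibitem{LuWang} L.~Lu and Z.~Wang, On the size of planar graphs with positive Lin--Lu--Yau Ricci curvature, arXiv:2010.03716.

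\bibitem{MS} F.~M\"unch and J.~Salez, Mixing time and expansion of non-negatively curved Markov chains, arXiv:2206.08294.

\bibitem{MW} F.~M\"unch and R.~K.~Wojciechowski, Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds, \emph{Adv. Math.} 356 (2019), 106759.

\bibitem{Ollivier} Y.~Ollivier, Ricci curvature of Markov chains on metric spaces, \emph{J. Funct. Anal.} 256 (2009), 810--864.

\bibitem{Salez} J.~Salez, Sparse expanders have negative curvature, \emph{Geom. Funct. Anal.} 32 (2022), 1486--1513.

\bibitem{Song} Z.-X.~Song, On the maximum degree and order of $K_t$-minor-free graphs with positive Lin--Lu--Yau curvature, arXiv:2610.08706.

\end{thebibliography}

\end{document}
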